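\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{cite}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\term}[1]{\emph{\textbf{#1}}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\sort}{\operatorname{sort}}

\title{LZ78 and Its Relatives at the Cost of Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We compute the LZ78, LZW, LZD and LZMW factorizations of a text of length $n$ over an integer alphabet in external memory with $\Oh{\sort(n)}$ I/Os, where previous algorithms may spend an I/O on every factor.
The algorithm is deterministic, and it is cache-oblivious if the cache is tall.
It also implies that the four factorizations can be computed in quasi-linear time on a Turing machine, and hence with $\sqrt{n}\lg^{\Oh{1}} n$ bits of working space.
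\end{abstract}

\section{Introduction}
A dictionary compressor is fast as long as its dictionary fits into main memory.
The Unix tool \texttt{compress} and the GIF format ensure this by freezing or clearing the dictionary at a fixed size, which makes them miss repetitions that lie far apart.
If we need the exact factorization of a large text, for instance to build a compressed index on it, the dictionary has to keep growing.
Eventually it moves to disk, where every search may cause a random access.

The best known scheme of this kind is LZ78~\cite{ZL78}.
Its relatives LZW~\cite{Welch}, LZMW~\cite{MW} and LZD~\cite{LZD} add different strings to the dictionary.
In all four, the searches are hard to batch: the outcome of one search determines both where the next one starts and what the dictionary contains at that moment.
Indeed, LZ78 is P-complete~\cite{DeA}, so we cannot expect to obtain an I/O-efficient algorithm by simulating a fast parallel one.

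We show that all four factorizations can nevertheless be computed with $\Oh{\sort(n)}$ I/Os, the cost of sorting $n$ words (Theorem~\ref{thm:main}).
On integer alphabets, any better bound would carry over to inverting a permutation.
Our algorithm never searches the dictionary.
It sends each new entry ahead to a few later text positions, which pass it on to the others that need it.
The result is asymptotic, and we have not tried to make the constants practical.

\subsubsection{Related Work. }
For LZ77, the sorting bound has long been attainable.
The suffix tree can be built with $\Oh{\sort(n)}$ I/Os~\cite{FFM}, and the longest previous factors follow from one pass over the suffix and LCP arrays (see the discussion in~\cite{KKP}).
This works because the longest previous factor at a position does not depend on how the preceding text was parsed.
External memory algorithms also exist for LZ77 decoding~\cite{BKKP} and for bidirectional compression~\cite{DEFKP}.

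For LZ78, research has concentrated on internal memory.
There are linear time algorithms for integer alphabets~\cite{NIIBT,FIK}, a sublinear one for small alphabets~\cite{JSS}, and linear time algorithms for LZD and LZMW~\cite{Koeppl}.
Closest to our setting are algorithms that stream the text.
For $z$ factors and alphabet size $\sigma$, Arroyuelo et al.~\cite{ACNR} compute LZ78 from disk to disk with $\Oh{z\lg\sigma}$ bits of main memory.
Badkobeh et al.~\cite{BGIKKP} give a randomized algorithm for LZD and LZMW with $\Oh{z\lg n}$ words and $\Oh{n+z\lg^2 n}$ time.
Once their data structures exceed main memory, none of these algorithms guarantees $o(z)$ I/Os, and $z$ can be $\Theta(n/\log_\sigma n)$.
We know of no earlier algorithm that does.

Like~\cite{NIIBT,FIK,Koeppl}, we locate the growing dictionary within the static order of all suffixes.
Fischer, I and K\"oppl~\cite{FIK} count leaves to show that few suffix tree edges need a full word of state; our split into local and global entries is of the same kind.
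We further use time-forward processing~\cite{Chiang,Arge}, dyadic decompositions of time~\cite{BS,Fenwick}, difference covers~\cite{BK}, and Chazelle's bit vector representation of a merge sort~\cite{Chazelle}.

\section{Preliminaries}\label{sec:prelim}
Let $T[1..n]$ be a text over an integer alphabet $\Sigma$ of size $n^{\Oh{1}}$.
We assume that $n$ is a power of two and that $T[n]$ occurs only once.
This is achieved by appending distinct fresh letters and cutting them off the result.
Let $t$ be the smallest power of two with $t\ge\lg n$.
A \term{dyadic interval} has the form $[k2^h+1..(k+1)2^h]$.

We work in the external memory model~\cite{AV} with words of $\Theta(t)$ bits.
Main memory holds $M$ words and an I/O transfers $B\le n$ consecutive words, where $M/B$ is at least a suitable constant.
We write $\sort(n)=\frac nB\max(1,\log_{M/B}\frac nB)$.
An algorithm is \term{cache-oblivious}~\cite{FLPR} if it knows neither $M$ nor $B$.
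For such algorithms we make the usual tall cache assumption $M=\Omega(B^2)$.

$\SA$ is the suffix array of $T$, and its inverse $\ISA$ gives the \term{rank} $\ISA[i]$ of position $i$.
We say that a position belongs to an interval of ranks if its rank does.
The length of the longest common prefix of $T[i..n]$ and $T[j..n]$ is $\lcp(i,j)$, with $\lcp(i,i)=\infty$.
We set $\LCP[r]=\lcp(\SA[r-1],\SA[r])$.
The three arrays can be built deterministically with $\Oh{\sort(n)}$ I/Os and $\Oh{n}$ words~\cite{FFM,KS}.
The construction in~\cite{KS} needs only scans, sorting and batched range minima~\cite{AS}, so it can be made cache-oblivious.

Our running example is $T=\mathtt{abaababaababaab\$}$, with
$\SA=[16,13,8,3,14,11,6,1,9,4,15,12,7,2,10,5]$.

\subsection{Factorizations and Parsers}
\begin{definition}
Let $T=f_1\cdots f_z$, and let $R$ be the part of $T$ following $f_1\cdots f_{x-1}$.
The factorization is called
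\begin{itemize}
\item \term{LZ78} if each $f_x$ is the longest prefix of $R$ that is empty or lies in $\{f_y:y<x\}$, extended by one letter;
\item \term{LZW} if each $f_x$ is the longest prefix of $R$ in $\{f_y\,f_{y+1}[1]:y<x\}\cup\Sigma$;
\item \term{LZMW} if each $f_x$ is the longest prefix of $R$ in $\{f_yf_{y+1}:y<x-1\}\cup\Sigma$;
\item \term{LZD} if each $f_x$ equals $gh$, where $g$ is the longest prefix of $R$ in $\{f_y:y<x\}\cup\Sigma$, and $h$ is the longest prefix of the rest of $R$ in the same set (or empty if $g=R$).
\end{itemize}
\end{definition}
Computing a factorization means reporting the factor boundaries and the \term{references}, i.e., the indices $y$ of the strings chosen.
For the running example we get
\[
\begin{array}{ll@{\qquad}ll}
\text{LZ78:}&\mathtt{a|b|aa|ba|baa|bab|aab|\$} & \text{LZW:}&\mathtt{a|b|a|ab|aba|aba|ba|ab|\$}\\
\text{LZMW:}&\mathtt{a|b|a|ab|ab|aab|abaab|\$} & \text{LZD:}&\mathtt{ab|aab|abaab|abaab\$}.
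\end{array}
\]

We treat the four schemes together.
An \term{entry} is a pair $(p,d)$ with $d\ge1$ that stands for the string $T[p..p+d-1]$.
It \term{matches} position $j$ if $\lcp(p,j)\ge d$.
The ranks of the matched positions form the \term{interval} of the entry.
In the example, $(5,2)$ stands for $\mathtt{ba}$ and has the interval $[12..16]$.
The \term{name} of $(p,d)$ is $(d,\ISA[p])$.

\begin{definition}\label{def:parser}
A \term{parser} has $\Oh{1}$ words of state and acts at the times $i=1,\dots,n$, each time for $t^{\Oh{1}}$ bit operations.
At time $i$ it is told the length $\mu(i)$ of a longest entry that was inserted before time $i$ and matches $i$ (zero if there is none).
It may then set any of its $\Oh{1}$ \term{bookmarks} to $i$, and insert one entry $(p,d)$ for which $p$ is a bookmark.
The inserted entries must have total length $\Oh{n}$, and each string may be inserted only $\Oh{1}$ times.
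\end{definition}

Each of the four schemes is a parser.
Let $f_x$ start at $i$, and put $\ell(j)=\max(1,\mu(j))$.
LZ78 inserts $f_x=(i,\mu(i)+1)$ at time $i$.
LZW has $|f_x|=\ell(i)$ and inserts $(i,\ell(i)+1)$ at time $i$.
LZD waits until time $j=i+\ell(i)$ and then inserts $f_x=(i,\ell(i)+\ell(j))$.
Insertions that would run past the end of $T$ are omitted.
In these three cases the entry is longer than $\mu(i)$, so its string is new.
LZMW has $|f_x|=\ell(i)$ and, for $x>1$, inserts $f_{x-1}f_x$ at time $i$.
This string differs from $f_yf_{y+1}$ for $y<x-2$, since otherwise $f_{x-1}$ would have been longer.
Hence it is inserted at most twice (cf.~\cite{BGIKKP}).
The total length is at most $2n$ in every case.

\begin{theorem}\label{thm:main}
Every parser can be run on $T$ deterministically with $\Oh{\sort(n)}$ I/Os and $\Oh{n}$ words of disk space.
In particular, the LZ78, LZW, LZD and LZMW factorizations can be computed within these bounds.
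With a tall cache, the bounds are achieved cache-obliviously.
\end{theorem}

\subsection{Data Structures}\label{sec:ds}
\subsubsection{Tapes. }
We describe our algorithm for a machine with $\Oh{1}$ word registers, $\Oh{1}$ tapes, and a priority queue of $\Oh{1}$-word items.
Each tape has one head and holds one word per cell.
A \term{step} is a move of a head to a neighboring cell or a queue operation, together with $t^{\Oh{1}}$ bit operations on the registers and the cells under the heads.
We call a computation \term{cheap} if it consists of $\Oh{n}$ steps and $\Oh{1}$ sorts of $\Oh{n}$ items of $\Oh{1}$ words each.

A cheap computation takes $\Oh{\sort(n)}$ I/Os and $\Oh{n}$ words.
If the blocks around each head are cached, a head causes $\Oh{1}$ I/Os per $B$ moves.
The other half of the memory suffices to perform $\Oh{n}$ queue operations deterministically with $\Oh{\sort(n)}$ I/Os~\cite{Arge}.
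Both the queue and the sorts have cache-oblivious versions~\cite{ABDHM,FLPR}.

We also use the classic linear speed-up of tapes, which we call \term{packing}.
Suppose that a routine does not use the queue, and stores only $u=\Oh{t}$ bits per cell.
We put $\Theta(t/u)$ cells into a word, and keep the words around each head in registers.
Then $y$ steps of the routine take $\Oh{1+yu/t}$ steps, with input and output in packed form.

\subsubsection{The Sweep. }
A \term{window} is a dyadic interval of text positions.
The windows form a complete binary tree, which our algorithm visits in pre-order.
The visit of the leaf $\{i\}$ is time $i$ of the parser.
During a visit we can \term{send} a message to any window that is visited later.
Each word of the message enters the queue, keyed by the pre-order number of the receiver and a serial number.
Sending and receiving thus cost $\Oh{1}$ steps per word.
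Precomputed data lies on tapes in the order of the visits.

\subsubsection{Labels. }
We need to compare two suffixes without a random access.
For this we use a well-known range minimum technique.
Take a sorted list of $m$ suffixes, padded so that $m$ is a power of two.
The \term{table} of the $k$-th suffix consists of $k$ and one value for each level $h\in[1..\lg m]$.
This value is the $\lcp$ of the $k$-th and the $c$-th suffix, where $c$ is the first index of the right half of the dyadic interval of size $2^h$ that contains $k$.

For $k<k'$, the smallest dyadic interval containing both has $k<c\le k'$.
So the $\lcp$ of these two suffixes is the minimum of their two values on that level.
Given the $\lcp$ values of neighbors in the list, one forward and one backward pass compute a whole level.

\begin{lemma}\label{lem:label}
There is a cheap computation of a tape that provides every position $i$ with a \term{label} of $\Oh{t^2}$ words.
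A head standing at the data of $i$ reads this label in $\Oh{t^2}$ steps.
The labels of $i$ and $j$ yield $\ISA[i]$, $\ISA[j]$ and $\lcp(i,j)$ in $\Oh{t^2}$ steps.
\end{lemma}
\begin{proof}
Call $i$ an anchor if $t$ divides $i$ or if $i\bmod t^2<t$.
There are $\Oh{n/t}$ anchors.
One scan of $\SA$ and $\LCP$ gives their suffixes in sorted order, with the $\lcp$ values of neighbors.
We compute their tables in $\Oh{n}$ steps, and sort the $\Oh{n}$ values into text order.
For each $i$, the tape holds $i$, $T[i]$, $\ISA[i]$ and, if $i$ is an anchor, its table.
The label of $i$ is the part of the tape for the positions in $[i..i+t^2-1]$, of which at most $2t$ are anchors.

Given $i\neq j$, let $x=(i-j)\bmod t^2$ and $y=t\lceil x/t\rceil-x<t$.
Choose $\delta\in[0..t^2-1]$ with $j+\delta\equiv y\pmod{t^2}$.
Then $t$ divides $i+\delta$.
We compare the first $\delta$ letters of the two suffixes.
If there is no mismatch, then $i+\delta$ and $j+\delta$ are at most $n$ because $T[n]$ is unique.
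Both are anchors, and their tables give the rest of the answer.
\qed\end{proof}

\subsubsection{Keys. }
The \term{key} of a position $j$ is $T[j..n]$.
An entry $(p,d)$ with string $X$ has the \term{opening key} $X(-\infty)$ and the \term{closing key} $X(+\infty)$, where $\pm\infty$ are new extreme letters.
It matches a position $j\neq p$ exactly if the key of $j$ lies lexicographically between these two.
We only ever compare an entry with positions $j>p$.

Two keys taken from the positions $i$ and $j$ can be compared by their labels.
Let $d$ and $d'$ be the lengths of the entries, with $\infty$ for the key of a position.
If $\lcp(i,j)<\min(d,d')$, the ranks of $i$ and $j$ decide.
Otherwise one string is a prefix of the other, and the lengths and the extreme letters decide.

\section{Local Entries}\label{sec:local}
All but a small number of entries are short and match few positions.
Such an entry can be described to those positions with far less than a word, which makes packing effective.
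We fix the parameters
\[
L=t^5,\qquad s=t^{10},\qquad \Delta=t^{15},\qquad S=t^{30},
\]
and assume $n\ge S$, since otherwise $n$ is bounded by a constant.
A \term{bucket} is a dyadic interval of $S$ ranks.
An entry is \term{local} if its length is at most $\Delta$ and its interval lies within one bucket.
All other entries are \term{global}.
We postpone them to Sect.~\ref{sec:global}, where we rely on the following bound.

\begin{lemma}\label{lem:few}
A parser inserts $Z=\Oh{n/\Delta}$ global entries.
\end{lemma}
\begin{proof}
Only $\Oh{n/\Delta}$ entries are longer than $\Delta$.
The string of any other global entry is a prefix of the first suffix of some bucket.
There are at most $\Delta n/S=n/\Delta$ such prefixes of length at most $\Delta$, and each is inserted $\Oh{1}$ times.
\qed\end{proof}

\subsection{Algorithm}
\subsubsection{Outline. }
Fix a bucket, and let $q_0<\dots<q_{S-1}$ be its positions in text order.
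The \term{short label} of $q_k$ is its table with respect to the suffixes of the bucket, with all $\lcp$ values capped at $\Delta$.
It has $\Oh{\lg^2t}$ bits.
Short labels suffice to compare the keys of the positions and local entries of the bucket.
Indeed, two positions are compared by rank, and in every other comparison $\min(d,d')\le\Delta$.

A local entry $(p,d)$ inserted at time $i$ is \term{posted}: we send $d$ and the short label of $p$ to the first position after $i$ in the bucket of $p$, if there is one.

Let $\low(k)$ be the largest power of two dividing $k$, with $\low(0)=S$.
Position $q_k$ handles two packed lists:
\begin{itemize}
\item $A_k$ has an item for each $q_j$ with $k\le j<k+\low(k)$.
The item holds $j$, the short label of $q_j$, and the name of the longest match found for $q_j$ so far (with the rank taken relative to the bucket).
\item $E_k$ holds the entries posted to the positions $q_j$ with $k-\low(k)<j\le k$.
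\end{itemize}
$A_0$ is precomputed and $E_0$ is empty.
At time $q_k$ we do the following.
\begin{description}
\item[Collect:] If $k>0$, form $E_k$ from the entries posted to $q_k$ and the received lists $E_{k-2^h}$ with $2^h<\low(k)$.
\item[Update:] For each item of $A_k$, find a longest matching entry of $E_k$, and keep it if it is longer than the stored one.
Report the match of the item of $q_k$.
\item[Forward:] For each $2^h<\low(k)$, send the items with $k+2^h\le j<k+2^{h+1}$ to $q_{k+2^h}$, where they form $A_{k+2^h}$.
If $k+\low(k)<S$, send $E_k$ to $q_{k+\low(k)}$.
\end{description}

\subsubsection{Details. }
The preparation is cheap.
For each bucket we pack its capped $\LCP$ values, compute all levels of the tables, and bring the values of each table together by a merge sort.
This routine makes $\Oh{S\lg^2S}$ steps on cells of $\Oh{\lg^2t}$ bits, which is $\Oh{S}$ steps after packing.
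With $\Oh{1}$ sorts for all buckets together, we give each $q_k$ its index $k$, its short label, its successor $q_{k+1}$, and the addresses it forwards to.
We also give $A_0$ to $q_0$.
There are $\Oh{S}$ addresses per bucket.

To classify entries, each position $p$ stores the largest value $D(p)$ of $\lcp(p,j)$ over all $j$ outside its bucket (zero if there is no such $j$).
The maximum is attained at a rank adjacent to the bucket, so two scans of $\LCP$ compute $D$.
An entry $(p,d)$ is local exactly if $D(p)<d\le\Delta$.

Along with a bookmark $p$ we keep $D(p)$, the short label of $p$, and the next position $\nu$ of its bucket.
Whenever the sweep reaches $\nu$, we replace $\nu$ by its successor before the parser acts.
Posting an entry therefore takes $\Oh{1}$ steps.

For an update, we merge sort the keys of $A_k$ and $E_k$, and scan them with a stack.
An opening key pushes its entry, and a closing key pops.
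The key ranges of two entries are nested if one string is a prefix of the other, and disjoint otherwise.
So at the key of a position, the top of the stack (if any) is a longest match.
Finally we sort the items back by $j$.

\begin{lemma}\label{lem:local}
At each time $i$, the procedure reports a longest local entry that was inserted before time $i$ and matches $i$, if there is one.
It is cheap.
\end{lemma}
\begin{proof}
Let $i=q_j$.
The item of $q_j$ passes through the lists $A_k$ for $k=j$, $k=j-\low(j)$, and so on down to $0$.
The ranges $[k-\low(k)+1..k]$ of the nonzero such $k$ partition $[1..j]$.
Hence the item meets exactly the entries posted to $q_1,\dots,q_j$.
These are the local entries of the bucket inserted before time $i$, and local entries of other buckets do not match $i$.

For the cost, let $x_k=|A_k|+|E_k|$.
A bucket admits at most $S\Delta$ different local strings, so $x_k=\Oh{S\Delta}$ and $\lg x_k=\Oh{\lg t}$.
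With packing, the update takes $\Oh{1+x_k\lg^3t/t}$ steps.
Collecting and forwarding obey the same bound, plus $\Oh{1}$ steps per message.
There are $\Oh{n}$ messages.
Each position and each entry occurs in $\Oh{\lg S}$ lists, so the $x_k$ of all buckets sum to $\Oh{n\lg t}$.
The total is $\Oh{n+n\lg^4t/t}=\Oh{n}$ steps.
\qed\end{proof}

\section{Global Entries}\label{sec:global}
By Lemma~\ref{lem:few}, we can afford to attach a full label to a global entry.
However, it may match too many positions for us to inform them one by one.
We therefore let positions with similar suffixes share a value that travels from each of them to the next.
An entry that matches all of these positions only has to reach the first one after its insertion.
We have to choose which positions share a value, and to reach the first of them without looking it up.

\subsection{Algorithm}\label{sec:galgo}
For a dyadic interval $I$ of ranks, let $\lcp(I)$ be the length of the longest common prefix of all its suffixes, with $\lcp(I)=\infty$ if $|I|=1$.
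We use two partitions of the ranks.
A \term{slice} is a dyadic interval of size $s$.
A \term{group} is a maximal dyadic interval $G$ with $|G|\le L\cdot\lcp(G)$.
Let $g(e)$ be the number of groups that meet the interval of the entry $e$.
The next lemma says that groups approximate the intervals closely, and that few of them are needed.

\begin{lemma}\label{lem:groups}
\textup{(a)} If a group $G$ meets the interval of $(p,d)$ but is not contained in it, then $|G|<Ld$.
\textup{(b)} The sum of $g(e)$ over all inserted global entries $e$ is $\Oh{n/L}$.
\end{lemma}
\begin{proof}
In (a), the entry matches some but not all positions of $G$, so $\lcp(G)<d$.

For (b), consider the groups that meet the interval of $e=(p,d)$.
At most two are not contained in it, and $\Oh{t}$ are maximal dyadic subintervals of it.
Over all entries, these contribute $\Oh{Zt}=\Oh{n/L}$.
For any other group $G$, the dyadic interval $I\supset G$ of size $2|G|$ also lies in the interval of $e$.
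By the maximality of $G$ we get $d\le\lcp(I)<2|G|/L$.
Since $G$ and $d$ determine the string of $e$, the group is counted in this way for fewer than $2|G|/L$ strings, and so for $\Oh{|G|/L}$ entries.
The sizes of the groups sum to $n$.
\qed\end{proof}

Every group and every slice has a \term{token}, which is initially empty and holds the name of one entry.
It is sent from each position of the group or slice to the next one in text order.

At time $i$ we hold the tokens of the group $G$ and the slice $K$ of $i$, and some entries have been \term{delivered} to $i$ with their labels.
We discard the delivered entries that do not match $i$, using Lemma~\ref{lem:label}.
A remaining entry of length $d$ replaces the entry in the token of $G$ if it is longer and $d\le\lcp(G)$.
We treat the token of $K$ in the same way, with $\lcp(K)$.
Then we report a longest entry among the remaining ones and the two tokens.
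An entry in a token thus always matches the whole group or slice.

It remains to say where an entry is delivered.
A global entry inserted at time $i$ is \term{announced}, i.e., sent with its label, to the at most $t$ maximal windows within $[i+1..n]$.
Each of these windows $W$ chooses recipients among its own positions.

The \term{list} of $W$ consists of the positions of $W$, sorted by rank.
We cut it into \term{chunks} of $s$ elements (a single chunk if $|W|<s$), and write $\rho_c$ for the rank of the first element of chunk $c$.
For $c\ge2$, this element is called a \term{sample}.
A position is a \term{group leader} of $W$ if it is the leftmost position of $W$ in its group.
\term{Slice leaders} are defined likewise.

Let the entry have length $d$ and interval $[\alpha..\beta]$.
Let $a-1$ be the number of samples of rank less than $\alpha$, and $b-1$ the number of samples of rank at most $\beta$.
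We do not know $\alpha$ and $\beta$, but we get $a$ and $b$ by comparing the keys of the entry with those of the samples.
All matched positions of $W$ lie in the chunks $a,\dots,b$, and
\begin{equation}\label{eq:rho}
\alpha\le\rho_c\le\beta\qquad\text{for } a<c\le b.
\end{equation}
In particular, every chunk $c$ with $a<c<b$ consists of $s$ matched positions.
We call chunk $c$ \term{inner} if $a+1<c<b-1$.
The at most four other chunks among $a,\dots,b$ are \term{outer}.
The \term{recipients} are
\begin{description}
\item[(R1)] all positions in outer chunks;
\item[(R2)] all group leaders in inner chunks;
\item[(R3)] all slice leaders in those inner chunks $c$ with $\rho_c<\rho_{a+1}+Ld$ or $\rho_{c+1}>\rho_b-Ld$.
\end{description}
We explain in Sect.~\ref{sec:book} how the entry gets to them.
First we show that they suffice, and that they are few.

\begin{lemma}\label{lem:correct}
At each time $j$, the procedure reports a longest global entry that was inserted before time $j$ and matches $j$, if there is one.
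\end{lemma}
\begin{proof}
Every entry considered for the report was inserted earlier and matches $j$.
Conversely, let $e$ be such an entry, with length $d$ and interval $[\alpha..\beta]$.
We show that the reported length is at least $d$.
The entry was announced to a window $W$ containing $j$.
Let $G$ and $K$ be the group and the slice of $j$.

Suppose that $G\subseteq[\alpha..\beta]$, so that $d\le\lcp(G)$.
The leader $j'\le j$ of $G$ in $W$ is matched, and is a recipient by (R1) or (R2).
From time $j'$ on, the token of $G$ holds an entry of length at least $d$.

Next, suppose that $G\not\subseteq[\alpha..\beta]$ and $K\subseteq[\alpha..\beta]$.
Intersecting dyadic intervals are nested, so $K\subset G$.
Let $j'\le j$ be the leader of $K$ in $W$, and let $r\in G$ be its rank.
The group contains $\alpha-1$ or $\beta+1$, and $|G|<Ld$ by Lemma~\ref{lem:groups}(a).
Hence $r<\alpha+Ld$ or $r>\beta-Ld$.
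If $j'$ lies in an inner chunk $c$, then \eqref{eq:rho} gives
\[
\rho_c\le r<\rho_{a+1}+Ld\qquad\text{or}\qquad\rho_{c+1}>r>\rho_b-Ld .
\]
So $j'$ is a recipient by (R1) or (R3).
From time $j'$ on, the token of $K$ holds an entry of length at least $d$.

Finally, suppose that $K\not\subseteq[\alpha..\beta]$.
Then $K$ contains $\alpha-1$ or $\beta+1$.
So fewer than $s$ matched positions precede $j$ in the list of $W$, or fewer than $s$ follow it.
An element of an inner chunk is preceded by chunk $a+1$ and followed by chunk $b-1$, each with $s$ matched positions.
Hence $j$ lies in an outer chunk, and $e$ is delivered to $j$ itself.
\qed\end{proof}

\begin{lemma}\label{lem:recipients}
All announcements together have $\Oh{n/t^4}$ recipients.
\end{lemma}
\begin{proof}
Consider one announcement of an entry $e$ of length $d$.
Rule (R1) yields at most $4s$ recipients, and (R2) at most $g(e)$.
The inner chunks with $\rho_c<\rho_{a+1}+Ld$ are consecutive.
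All but the last of them lie within the ranks $[\rho_{a+1}..\rho_{a+1}+Ld]$, which meet at most $Ld/s+2$ slices.
Each slice has at most one leader, so these chunks yield at most $Ld/s+2+s$ recipients.
The other half of (R3) is symmetric.

Every entry is announced at most $t$ times, and the lengths sum to $\Oh{n}$.
By Lemmas~\ref{lem:few} and~\ref{lem:groups}(b), the total is
$\Oh{t\,(ns/\Delta+n/L+nL/s)}$.
Each of the three summands equals $n/t^5$.
\qed\end{proof}

\subsection{Bookkeeping for the Windows}\label{sec:book}
The data needed at the single positions is cheap to prepare.
We compute $\lcp(I)$ for all dyadic intervals level by level from the bottom, and find the groups from the top.
The level sizes are geometric, so this takes $\Oh{n}$ steps.
Sorting then gives each position its predecessor and successor (in text order) in its group and in its slice, and the two $\lcp$ values.

For each bookmark we keep a copy of the tape of Lemma~\ref{lem:label} whose head follows the bookmark.
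Bookmarks only move to the right, so this costs $\Oh{n}$ steps.
We can then read the label of a new global entry in $\Oh{t^2}$ steps.

The lists of all windows have $\Theta(nt)$ elements, which is too many to write down.
We store only a \term{summary} of each window $W$, consisting of
\begin{itemize}
\item three bit vectors over the list of $W$, marking the group leaders, the slice leaders, and the positions in the right child of $W$;
\item for each sample, its label and the numbers of group leaders and slice leaders preceding it in the list.
\end{itemize}
A summary has $\Oh{1+|W|/t+|W|t^2/s}=\Oh{1+|W|/t}$ words, so all of them together have $\Oh{n}$ words.

The third bit vector translates an index in the list of $W$ into an index in the list of a child.
In the running example, the list of $[9..16]$ is $16,13,14,11,9,15,12,10$, with the bit vector $11100100$.
The seventh bit is the third zero.
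Accordingly, position $12$ is the third element of the list $11,9,12,10$ of the left child.

\begin{lemma}\label{lem:summaries}
The summaries can be written to a tape in pre-order with $\Oh{\sort(n)}$ I/Os and $\Oh{n}$ words, also cache-obliviously.
\end{lemma}
\begin{proof}
We sort the positions by rank, starting from text order.
Each position carries its predecessors in its group and its slice.
We use a merge sort that consists of one binary merger per inner node of the window tree.
Multiway merge sort has this form if its fan-in $\Theta(M/B)$ is a power of two and each merge is done by a tree of binary mergers in main memory.
Lazy funnelsort~\cite{BF} is cache-oblivious, and has this form if its fan-ins are rounded to powers of two.
Both take $\Oh{\sort(n)}$ I/Os, also when each binary merger keeps $\Oh{1}$ additional words.

The merger of $W$ outputs the list of $W$.
It can determine all three bits of an element, because a position is a leader exactly if its respective predecessor is not in $W$.
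It keeps one unfinished word of each bit vector and $\Oh{1}$ counters.
It appends every finished word, and every sample with its counts, to one common log, tagged with $W$ and an offset.
At the end it does the same with the unfinished words.
The log has $\Oh{n}$ words and is written sequentially.

There are $\Oh{nt/s}$ samples.
We sort them by position, and attach their labels in one pass with $\Oh{n+nt^3/s}=\Oh{n}$ steps.
We add the trivial summaries of the leaves, and sort all words by their tags.
\qed\end{proof}

A \term{parcel} at $W$ is an entry with its label, together with the index of a recipient in the list of $W$.
When visiting $W$, we first turn all announcements into parcels.
This takes a constant number of rounds, each of which merge sorts some requests on the tapes and answers them in one pass over the summary:
\begin{enumerate}
\item Merge the keys of the entries with the samples to get $a$ and $b$. This gives the indices for (R1).
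\item For entries with inner chunks, fetch $\rho_{a+1}$ and $\rho_b$.
\item Locate $\rho_{a+1}+Ld$ and $\rho_b-Ld$ among the ranks of the samples. This gives the two ranges of chunks in (R3).
\item Fetch the leader counts at the ends of the ranges of chunks in (R2) and (R3). The recipients are now described by at most three ranges of consecutive leaders.
\item Create one request per leader in these ranges, and find its index by counting ones in the respective bit vector.
\end{enumerate}
Next we add the parcels received from the parent of $W$.
If $W$ is a leaf, all parcels are thereby delivered.
Otherwise we sort them by index, translate the indices in one pass over the third bit vector, and send each parcel to the child containing its recipient.

\begin{lemma}\label{lem:global}
Given the summaries, handling the global entries is cheap.
\end{lemma}
\begin{proof}
The tokens cost $\Oh{1}$ steps per position.
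The passes over a summary process the bit vectors word by word and spend $\Oh{t^2}$ steps per sample.
Apart from the work on requests and parcels, they therefore take $\Oh{n}$ steps in total.

A request or parcel has $\Oh{t^2}$ words, and can be compared, sent, or tested for a match in $\Oh{t^2}$ steps.
A merge sort has $\Oh{t}$ rounds.
Hence each announcement and each parcel costs $\Oh{t^3}$ steps at a window.
There are $\Oh{Zt}=\Oh{n/t^{14}}$ announcements, each handled at one window.
By Lemma~\ref{lem:recipients} there are $\Oh{n/t^4}$ parcels, each handled at $\Oh{t}$ windows.
This makes $\Oh{n}$ steps.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We build $\SA$, $\ISA$ and $\LCP$, the labels, the data of the positions, and the summaries.
None of these depends on the parser.
Then we perform the sweep.
At time $i$, the longer of the two entries reported by Lemmas~\ref{lem:local} and~\ref{lem:correct} gives $\mu(i)$.
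The parser acts, and its new entry, if any, is posted or announced.
The bounds follow from Lemmas~\ref{lem:label}, \ref{lem:local}, \ref{lem:summaries} and~\ref{lem:global}.

For a factorization, we record the name and index of each inserted entry, and the name of each match that is used.
Sorting by name turns the latter into references, and one more sort restores the text order.
\qed\end{proof}

\section{Consequences}
\subsubsection{Optimality. }
On integer alphabets, each of the four factorizations is at least as hard as a basic permuting task.

\begin{proposition}
Inverting a permutation $\pi$ of $[1..m]$ reduces, with $\Oh{1+m/B}$ I/Os, to computing any one of the four factorizations of a text of length $5m+1$.
\end{proposition}
\begin{proof}
With distinct letters $x_j$, $y_j$ and $\#_j$, write
\[
T=x_{\pi(1)}y_{\pi(1)}\cdots x_{\pi(m)}y_{\pi(m)}\;\#_1x_1y_1\cdots\#_mx_my_m\,\$ .
\]
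LZD cuts the first $2m$ letters into pairs, and continues with the factors $\#_jx_jy_j$.
The other three schemes cut them into single letters, and continue with the factors $\#_j$ and $x_jy_j$.
In each scheme the second occurrence of $x_j$ starts a reference.
Its index is $\pi^{-1}(j)$ for LZD, and $2\pi^{-1}(j)-1$ otherwise.
One scan of the output thus lists $\pi^{-1}(1),\dots,\pi^{-1}(m)$.
\qed\end{proof}

Inverting $\pi$ means moving each index $i$ to place $\pi(i)$.
If the indices are treated as indivisible, this takes $\Omega(\min(m,\sort(m)))$ I/Os~\cite{AV}.
Theorem~\ref{thm:main} is optimal in this customary sense whenever $\sort(n)\le n$.
We claim no unconditional lower bound, and no optimality for texts over small alphabets that are stored with several letters per word.

\subsubsection{Small Space. }
Since the algorithm needs no random access, it also runs on much weaker machines.

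\begin{corollary}
Each of the four factorizations can be computed
\textup{(a)} in $n\lg^{\Oh{1}}n$ time on a deterministic multitape Turing machine,
\textup{(b)} by Boolean circuits of size $n\lg^{\Oh{1}}n$, and
\textup{(c)} with $\sqrt n\lg^{\Oh{1}}n$ bits of working space, if the text is read-only and the output is write-only.
\end{corollary}
\begin{proof}
For (a), we do all sorting by binary merge sort.
Prefix doubling gives $\SA$ with $\Oh{t}$ sorts, along with identifiers for all substrings whose length is a power of two.
Comparing these identifiers by decreasing length gives $\LCP$ with $\Oh{t}$ more sorts.

We replace the queue by making the sweep recursive.
The call for a window receives the pending words addressed to its subtree, and returns the words that this subtree sends to later windows.
While one child is processed, the words not meant for it wait on a stack.
A word is moved $\Oh{1}$ times per window on the tree path from its sender to its receiver, and the receiver sorts its words by serial number.
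This costs $\Oh{t}$ steps per word.
A Turing machine simulates each step in $t^{\Oh{1}}$ time.

A multitape machine with running time $y$ can be simulated by circuits of size $\Oh{y\lg y}$~\cite{PF}, which gives (b).
If $y$ is at least the input length, a language decided in time $y$ on such a machine can also be decided in $\Oh{\sqrt{y\lg y}}$ space~\cite{Williams}.
We apply this to the questions whether the output has a $k$-th bit and whether that bit is one, for $k=1,2,\dots$ in turn.
This gives (c).
\qed\end{proof}

The simulation behind (c) is not known to run in polynomial time.
Still, (c) shows that the exact factorization can be produced with about the square root of the space that its dictionary occupies in the worst case.

\end{document}
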